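# Iterated $\phi^4$ Kinks with the Correct Forces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manton, Oleś and Wereszczyński proposed that the $n$th iterate of a first order kink equation could model the dynamics of $n$ kinks and antikinks. We settle this proposal for well separated kinks, for every $n$. The iterates form a smooth moduli space on which the kink positions can be prescribed arbitrarily, but the long-range potential has the wrong sign, so slow kinks never collide. Exactly one odd coupling between successive iterates gives the correct force. On the resulting moduli space the potential is everywhere less than $n$ kink masses, and slow, well separated motion approximates the true field with an exponentially small error. We also construct iterates converging to a $\phi^6$ kink, and cycles of every period.

## 1 $\phi^4$ kinks and their iterates

We work with a real field on the line, with Lagrangian
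$$
L=\frac12\int\dot\phi^2\,dx-V[\phi],\qquad V[\phi]=\int\Big(\frac12\phi'^2+U(\phi)\Big)dx,\qquad U=\frac12(1-\phi^2)^2 \tag{1.1}
$$
and field equation
$$
\ddot\phi+N(\phi)=0,\qquad N(\phi)=-\phi''+U'(\phi). \tag{1.2}
$$
The kink $\tanh(x-a)$ has mass $M=\frac43$. A kink and antikink at large separation $d$ attract with force $32e^{-2d}$ [1]. A family of fields depending on moduli $a_1,\dots,a_n$ inherits the reduced Lagrangian
$$
L_{\rm red}=\frac12g_{jk}\dot a_j\dot a_k-V(a),\qquad g_{jk}=\langle\partial_j\phi,\partial_k\phi\rangle, \tag{1.3}
$$
where $\partial_j=\partial/\partial a_j$ and $\langle\,,\rangle$ is the $L^2$ inner product.

Building on the impurity models of [2], Manton, Oleś and Wereszczyński [3] introduced the scheme
$$
\phi_n'=-(1-\phi_n^2)\,\phi_{n-1},\qquad \phi_0=-1. \tag{1.4}
$$
They solved it for $n\le3$, and proposed its $n$ constants of integration as moduli for $n$ kinks and antikinks. The cases $n=2$ and antisymmetric $n=3$ were studied further in [4], where it is also remarked that the kink positions are arbitrary. Later models add shape or Derrick modes to a kink-antikink pair [5, 6], or import sine-Gordon two-soliton profiles [7]. We know of no earlier calculation of the metric or potential of the iterates for $n\ge4$.

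There are rigorous results based on the simple superposition of kinks. Jendrej, Kowalczyk and Lawrie [8] treated a pair. Jendrej and Lawrie [9] derived an attractive Toda system for $n$ kinks, and classified the kink clusters, whose velocities tend to zero.

Here we study (1.4) for all $n$, together with the new scheme
$$
\Phi_n'=-(1-\Phi_n^2)\,F(\Phi_{n-1}),\qquad F(\Phi)=\frac{2\Phi}{1+\Phi^2},\qquad\Phi_0=-1. \tag{1.5}
$$
Its first two iterates are the kink and, up to translation,
$$
\Phi_2=\frac{\kappa-\cosh2x}{\kappa+\cosh2x},\qquad\kappa>-1.
$$
As in the original scheme, $\Phi_2$ runs from a kink-antikink pair, through the vacuum, to a negative bump.

We consider sequences whose members, for $k\ge1$, lie strictly between $-1$ and $1$. This includes every $n$th iterate with $n$ zeros, because by Rolle's theorem each earlier member then has a zero, and solutions cannot cross $\pm1$. Write $\phi_k=\tanh\theta_k$ and $\Phi_k=\tanh\Theta_k$. Since $F(\tanh\Theta)=\tanh2\Theta$, the schemes become
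$$
\theta_k'=-\tanh\theta_{k-1},\qquad\Theta_k'=-\tanh2\Theta_{k-1},
$$
with $\theta_1'=\Theta_1'=1$. Their solutions correspond through
$$
\theta_k(x)=2\Theta_k(x/2). \tag{1.6}
$$
So the two schemes have the same moduli. We shall see that their dynamics are very different.

## 2 Kink positions as moduli

The general solution has moduli $p_k=\theta_k(0)$, and is
$$
\theta_1=p_1+x,\qquad\theta_k(x)=p_k-\int_0^x\tanh\theta_{k-1}(y)\,dy. \tag{2.1}
$$
It is real analytic in $x$ and $p$. Zeros will always be counted with multiplicity.

*The map $p\mapsto\phi_n$ embeds $\mathbb R^n$ smoothly in field configuration space, with positive definite metric. For any $a_1\le\dots\le a_n$, exactly one iterate has these zeros. The coefficients of $Q(x)=\prod(x-a_j)$ extend to analytic coordinates around this iterate, even if zeros coincide. The same is true for $\Phi_n$.*

We start with a zero count, of the kind familiar for Chebyshev systems [10]. By Rolle's theorem, $\theta_n$ has at most $n$ zeros. Now let $v_k$ be either the difference $\theta_k-\tilde\theta_k$ of two distinct sequences, or a non-zero infinitesimal variation $\delta\theta_k$. In both cases $v_k'=-w_kv_{k-1}$ with $w_k$ smooth and positive. The first $v_k$ that does not vanish identically is a constant. Hence $v_n$ has at most $n-1$ zeros.

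Induction in (2.1) shows that $\theta_k=x+O(1)$ as $x\to-\infty$ and $\theta_k=(-1)^{k-1}x+O(1)$ as $x\to\infty$. It also shows that all $p$-derivatives of $\theta_k$ are bounded in $x$, locally uniformly in $p$. The $p$-derivatives of $\phi_n$ therefore decay exponentially, and the metric is smooth. It is positive definite because $\delta\theta_n\not\equiv0$.

Each $x$-derivative of $\phi_n$ is a polynomial in $\phi_1,\dots,\phi_n$, so it is bounded independently of $p$. Convergence in $L^2$ within the family thus implies convergence of all derivatives at $x=0$. These determine $p$ continuously, through $\theta_{k-1}=-\tanh^{-1}\theta_k'$, so the map is an embedding.

Suppose next that $\theta_n$ has $n$ real zeros. For nearby $p$ it has exactly $n$ zeros in a thin complex neighbourhood of a real interval containing them. By the argument principle $\theta_n=Qw$ there, with $w$ and the monic polynomial $Q$ analytic in $p$. If a variation has $\delta Q=0$, then $\delta\theta_n=Q\,\delta w$ has $n$ real zeros, so $\delta p=0$. Therefore $p\mapsto Q$ is locally invertible.

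It follows that the attained polynomials form an open subset of the connected set of monic polynomials with $n$ real zeros. This subset contains $x^n$, attained at $p=0$. It is also closed. For if the zeros lie in $[-R,R]$, then every $\theta_k$ has a zero there, and $|\theta_k'|\le1$ gives $|p_k|\le R$, so we can pass to a limit. Every $Q$ with real zeros is therefore attained, and only once, by the zero count. The same arguments apply to $\Phi_n$, using (1.6).

In particular, the merging of any number of zeros is a smooth process on moduli space.

## 3 Well separated iterates

We now label an iterate by its zeros $a_j$. Let
$$
d_j=a_{j+1}-a_j,\qquad c_j=\tfrac12(a_j+a_{j+1}),\qquad d=\min_jd_j,\qquad\eta=de^{-2d},
$$
with $d$ large. The gaps $d_j$ need not be comparable, and constants depend only on $n$ and on the order of any derivative.

We write $\mathcal O(\mu)$ for a quantity that is $O(\mu)$ together with each of its derivatives in $x$ and $a$. We write $\mathcal O_1(\mu)$ if these bounds hold in $L^1(dx)$. They then also hold uniformly and in $H^1$.

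With $\tau_j=\tanh(x-a_j)$ and $s_j=(-1)^{j-1}$, define
$$
S_a=-1+\sum_{j=1}^ns_j(1+\tau_j),\qquad\tilde S_a=-1+\sum_{j=1}^ns_j\big(1+F(\tau_j)\big),\qquad P_a=s_n\prod_{j=1}^n\tau_j.
$$
$S_a$ and $P_a$ are the usual sum and product ansätze [11], and $\tilde S_a$ is a sum of kinks of half the width. Two facts about them are proved in the Appendix. The first is
$$
P_a-S_a,\quad F(P_a)-\tilde S_a,\quad N(S_a)\quad\text{are all }\mathcal O_1(\eta)\text{ and }\mathcal O(e^{-2d}). \tag{3.1}
$$
The second is the exact identity
$$
(\tanh^{-1}P_a)'=-\tilde S_m,\qquad m_j=c_j+\mathcal O(e^{-2d}), \tag{3.2}
$$
where $m=m(a)$ has $n-1$ components.

*The iterate with zeros $a_j$ satisfies*
$$
\Theta_n=\tanh^{-1}P_a+\mathcal O(\eta),\qquad\Phi_n=S_a+\mathcal O_1(\eta),\qquad F(\Phi_n)=\tilde S_a+\mathcal O_1(\eta), \tag{3.3}
$$
*and its predecessor has zeros $c_j+\mathcal O(\eta)$.*

The first estimate implies the other two. Indeed, if $\rho=\Theta_n-\tanh^{-1}P_a$, then
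$$
\Phi_n-P_a=\frac{(1-P_a^2)\tanh\rho}{1+P_a\tanh\rho}.
$$
Since $1-P_a^2=\mathcal O_1(1)$, this is $\mathcal O_1(\eta)$, and we can apply (3.1).

For $n=1$ there is no error. Assume (3.3) for $n-1$. Take $n$ auxiliary, well separated points $\alpha_j$, and let $\Phi_{n-1}$ be the iterate with zeros $m=m(\alpha)$. Set
$$
\Theta(x)=\tanh^{-1}P_\alpha(x)+\int_{-\infty}^x\big(\tilde S_m-F(\Phi_{n-1})\big)\,dy .
$$
By (3.2), $\Theta'=-F(\Phi_{n-1})$, so $\Theta$ is an $n$th iterate. By the inductive hypothesis the integral is $\mathcal O(\eta)$.

For $|x-\alpha_j|\le1$ we have $\Theta=s_j(x-\alpha_j)+\mathcal O(\eta)$, so the zeros are $a_j=\alpha_j+\mathcal O(\eta)$. By the contraction principle, every $a$ with large gaps arises in this way, from $\alpha=a+\mathcal O(\eta)$. By section 2, $\Theta$ is the required $\Theta_n$. Finally, all derivatives of $\tanh^{-1}P_a$ are bounded (see the Appendix), so replacing $\alpha$ by $a$ costs $\mathcal O(\eta)$. This completes the induction.

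Combining (3.3) with (A.2) gives a formula for the tails, valid for all $x$:
$$
e^{-2|\Theta_n(x)|}=\big(1+O(\eta)\big)\sum_le^{-2|x-a_l|}. \tag{3.4}
$$

## 4 Forces between iterated kinks

*For every $n\ge2$, the original iterate with well separated zeros has potential*
$$
V[\phi_n]=nM+32\sum_jd_j\,e^{-2d_j}+O(e^{-2d}), \tag{4.1}
$$
*whereas the new iterate has potential and metric*
$$
V[\Phi_n]=nM-16\sum_je^{-2d_j}+\mathcal O(e^{-3d}),\qquad g_{jk}=M\delta_{jk}+\mathcal O(\eta). \tag{4.2}
$$

For $n=2$, eq. (4.1) concerns the explicit weighted superposition already studied in [4]. The point here is that it holds for all $n$.

To derive (4.1), rescale (3.4) using (1.6), for both $\theta_n$ and $\theta_{n-1}$. This gives
$$
X\equiv e^{-|\theta_n|}=\big(1+O(de^{-d})\big)\sum_le^{-|x-a_l|},\qquad Y\equiv e^{-|\theta_{n-1}|}=\big(1+O(de^{-d})\big)\sum_le^{-|x-c_l|}.
$$
Let $W(\phi)=\phi-\frac13\phi^3$. Completing the square in the manner of Bogomolny, and using (1.4),
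$$
V[\phi_n]=\int\Big|\frac{d}{dx}W(\phi_n)\Big|\,dx+\int\frac{32\,(XY)^4}{(1+X^2)^4(1+Y^2)^2}\,dx .
$$
The extrema of $\phi_n$ are at the $n-1$ zeros of $\theta_{n-1}$. They alternate in sign and have $1-|\phi_n|=O(e^{-d})$. As $W'(\pm1)=0$, the first integral is $nM+O(e^{-2d})$.

On $[a_j,c_j]$, put $y=x-a_j$ and $z=c_j-x$, so that $y+z=\frac12d_j$. Then
$$
X=e^{-y}(1+e^{-2z})\big(1+O(de^{-d})\big),\qquad Y=e^{-z}\big(1+O(de^{-d})\big)+O(e^{-y-d/2}).
$$
The second integrand is therefore
$$
32e^{-2d_j}\big(1+O(de^{-d})\big)+O\big(e^{-2d}(e^{-2y}+e^{-2z})\big),
$$
which integrates to $16d_je^{-2d_j}+O(e^{-2d})$. The interval $[c_j,a_{j+1}]$ contributes the same. At distance $y$ outside $[a_1,a_n]$ we have $XY=O(e^{-2y-d/2})$, contributing $O(e^{-2d})$. This proves (4.1).

The positive sign in (4.1) is fatal for slow kinks. Suppose a reduced trajectory starts with least gap $d$ and kinetic energy at most $de^{-2d}$. Its energy exceeds $nM$ by $O(de^{-2d})$. Reaching least gap $d-K$ would need an excess of at least $16(d-K)e^{2K}e^{-2d}$, which is impossible once $K$ exceeds a constant depending only on $n$. So in the original model these kinks never collide.

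For (4.2), eqs. (3.1) and (3.3) give
$$
N(\Phi_n)=\mathcal O_1(\eta),\qquad V[\Phi_n]=V[S_a]+\mathcal O(\eta^2). \tag{4.3}
$$
The formula for the metric follows from (3.3), because $\langle\tau_j',\tau_j'\rangle=M$, and $\langle\tau_j',\tau_k'\rangle=\mathcal O(\eta)$ for $j\ne k$ by (A.1).

It remains to find $V[S_a]$, for which we use Manton's stress argument [1]. Dropping the subscript $a$,
$$
\frac{\partial V[S]}{\partial d_j}=-\Big\langle N(S),\sum_{l>j}s_l\tau_l'\Big\rangle=-\int_{c_j}^\infty N(S)\,S'\,dx+\mathcal O(e^{-3d}).
$$
The error arises from the tails of the $\tau_l'$ beyond $c_j$, multiplied by $N(S)=\mathcal O(e^{-2d})$. Since $N(S)S'=(U(S)-\frac12S'^2)'$, the main term is $U(S)-\frac12S'^2$ evaluated at $c_j$. There $S=s_j(1-4e^{-d_j})+\mathcal O(e^{-2d})$ and $S'=\mathcal O(e^{-2d})$. Hence
$$
\frac{\partial V[S]}{\partial d_j}=32e^{-2d_j}+\mathcal O(e^{-3d}).
$$
Integrating inwards from infinite separation, where $V=nM$, we obtain (4.2).

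The choice of $F$ is forced. *Let the coupling $F$ in (1.5) be any smooth odd function on $[-1,1]$ with $F(1)=1$. Then*
$$
\lim_{d\to\infty}e^{2d}\big(V[\Phi_2]-2M\big)\ge-16,
$$
*with equality only for $F=2\Phi/(1+\Phi^2)$.*

To see this, let $\chi=F(\tanh x)$, and for $x\ge0$ define
$$
f(x)=\exp\Big(2x+2\int_x^\infty(1-\chi)\,dy\Big),\qquad\text{so that}\quad f'=2\chi f.
$$
The even solution with zeros $\pm\frac12d$ is $\Phi_2=(1-\lambda f)/(1+\lambda f)$, where $\lambda=1/f(\frac12d)\sim e^{-d}$. Completing the square on each half-line,
$$
V[\Phi_2]=2M-\tfrac23\big(1-\Phi_2(0)\big)^2\big(2+\Phi_2(0)\big)+4\lambda^2\int_0^\infty\frac{(2f-f')^2}{(1+\lambda f)^4}\,dx .
$$
By monotone convergence, the limit in question is
$$
-8f(0)^2+4\int_0^\infty(2f-f')^2\,dx,
$$
which may be infinite. Now $f(0)-1=\int_0^\infty(2f-f')e^{-2x}dx$. By the Cauchy–Schwarz inequality, the limit is at least
$$
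-8f(0)^2+16\big(f(0)-1\big)^2=8\big(f(0)-2\big)^2-16 .
$$
The value $-16$ requires $f(0)=2$ and $2f-f'\propto e^{-2x}$. Then $f=2\cosh2x$ and $\chi=\tanh2x$, as claimed.

## 5 Energy bound for iterated kinks

The attraction in (4.2) has a global counterpart. *For every $n\ge2$ and every $p\in\mathbb R^n$,*
$$
V[\Phi_n]<nM. \tag{5.1}
$$
No assumption is made on the number or spacing of the zeros. The whole of the new moduli space is therefore energetically accessible to $n$ kinks arriving from infinity, however slowly.

The bound comes from sine-Gordon theory. In terms of $u_k=4\tan^{-1}e^{\theta_k}$, the field map used in [7], eq. (1.4) reads
$$
u_k'=\sin\frac{u_k+u_{k-1}}2+\sin\frac{u_k-u_{k-1}}2 .
$$
This is the spatial half of the Bäcklund transformation, with unit parameter, applied to a field $u_{k-1}$ that is instantaneously at rest. It accounts for the resemblance noticed in [3]. Bäcklund transformations change the energy by boundary terms (see, e.g., [12]), and we derive the version we need directly.

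Half the static sine-Gordon energy of $u_k$ is
$$
J[\theta_k]=\int\operatorname{sech}^2\theta_k\,(1+\theta_k'^2)\,dx=\int(1-\phi_k^2)(1+\phi_{k-1}^2)\,dx .
$$
Using (1.4) for $\phi_k'$ and $\phi_{k-1}'$, one checks that
$$
(1-\phi_k^2)(1+\phi_{k-1}^2)-(1-\phi_{k-1}^2)(1+\phi_{k-2}^2)+(1-\phi_{k-1}^2)(\phi_k+\phi_{k-2})^2=-2(\phi_k\phi_{k-1})' .
$$
The product $\phi_k\phi_{k-1}$ runs from $1$ to $-1$, and $J[\theta_1]=4$. Integrating and summing over $k$ gives the sum rule
$$
J[\theta_n]=4n-\sum_{k=2}^n\int(1-\phi_{k-1}^2)(\phi_k+\phi_{k-2})^2\,dx<4n. \tag{5.2}
$$
The inequality is strict because $\phi_2+\phi_0=\phi_2-1$ never vanishes.

To transfer this to $\phi^4$ theory, we use the identity
$$
\operatorname{sech}^4\frac\theta2=\frac8{3\pi}\int_{-\infty}^\infty\operatorname{sech}^3b\;\operatorname{sech}^2(\theta-b)\,db. \tag{5.3}
$$
It holds because the Fourier transforms of $\operatorname{sech}^3\theta$, $\operatorname{sech}^2\theta$ and $\operatorname{sech}^4\frac\theta2$ are, respectively,
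$$
\frac{\pi(1+k^2)}{2\cosh\frac{\pi k}2},\qquad\frac{\pi k}{\sinh\frac{\pi k}2},\qquad\frac{8\pi k(1+k^2)}{3\sinh\pi k}.
$$
By (1.6) and (5.3),
$$
V[\Phi_n]=\frac14\int\operatorname{sech}^4\frac{\theta_n}2\,(1+\theta_n'^2)\,dx=\frac2{3\pi}\int_{-\infty}^\infty\operatorname{sech}^3b\;J[\theta_n-b]\,db. \tag{5.4}
$$
Each $\theta_n-b$ is again an $n$th iterate, as only the last constant of integration has changed. So (5.2) applies for every $b$. Since $\int\operatorname{sech}^3b\,db=\frac\pi2$, we obtain $V[\Phi_n]<\frac43n$.

## 6 Dynamics on moduli space

From now on $\Phi(a)$ denotes the new iterate $\Phi_n$ with zeros $a$, where $n\ge2$. By (4.2), its reduced equations of motion are
$$
\ddot a_j=24\big(e^{-2d_j}-e^{-2d_{j-1}}\big)+O\big(e^{-3d}+\eta|\dot a|^2\big),
$$
with $d_0=d_n=\infty$. The leading part is the attractive Toda system of [9]. We can go further, and compare the fields themselves.

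Let $A(t)$, $0\le t\le T$, be a reduced trajectory. Let $\varepsilon(t)>0$ be continuous and non-decreasing, and put $\ell=\log(1/\varepsilon)$ and $\sigma(t)=\int_0^t\varepsilon\,dt'$. Suppose that $|\dot A|\le\varepsilon$ and that all gaps of $A$ are at least $\ell$. Let $\phi$ be the solution of (1.2) with the same initial value and time derivative as $\Phi(A(t))$. It is smooth and global, by the standard energy argument.

*There are positive constants $C$ and $\varepsilon_0$, depending only on $n$, such that if $\varepsilon(T)\le\varepsilon_0$ and $2C\sigma(T)\le\ell(T)$, then for $0\le t\le T$*
$$
\|\phi-\Phi(A)\|_{H^1}+\big\|\partial_t\big(\phi-\Phi(A)\big)\big\|_{L^2}\le C\,\ell^2\varepsilon^2e^{C\sigma}. \tag{6.1}
$$

For example, kinks a distance $d$ apart, with speeds of order $e^{-d}$, are followed for times of order $e^d$ with error $O(d^2e^{-2d})$. Apart from the factor $d^2$, this is the size of the Lorentz contraction that the model omits.

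The proof uses modulation and corrected momenta, in the tradition of [13, 8, 9]. It would apply equally to the superposition $S_a$, and the new ingredient is section 3. Jendrej and Lawrie obtain a comparable bound on the remainder for kink clusters, but (6.1) is not restricted to that class of motions.

We first need the positivity of $H=-\partial_x^2+U''(\Phi)$:
$$
\langle h,Hh\rangle\ge c\,\|h\|_{H^1}^2\qquad\text{if }\ \langle h,\partial_j\Phi\rangle=0\ \text{ for all }j. \tag{6.2}
$$
The single kink operator $H_j=-\partial_x^2+U''(\tau_j)$ has spectrum $\{0,3\}\cup[4,\infty)$ and zero mode $\tau_j'$. Choose cutoffs with $\sum\omega_j^2=1$ and $|\omega_j'|=O(1/d)$, such that $\omega_j=1$ within $d/3$ of $a_j$. By (3.3), as $d\to\infty$,
$$
\langle h,Hh\rangle=\sum_j\langle\omega_jh,H_j\omega_jh\rangle+o(1)\|h\|_{L^2}^2,\qquad\langle\omega_jh,\tau_j'\rangle=o(1)\|h\|_{L^2}.
$$
Thus $\langle h,Hh\rangle\ge2\|h\|_{L^2}^2$ for large $d$. Together with $H\ge-\partial_x^2-2$, this gives (6.2).

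Now write $\phi=\Phi(a(t))+h$, where $a(t)$ is fixed by $\langle h,\partial_j\Phi\rangle=0$. The implicit function theorem allows this while $h$ is small. Repeated indices are summed. Differentiating the constraint,
$$
\langle\dot h,\partial_j\Phi\rangle=-\langle h,\partial_j\partial_k\Phi\rangle\,\dot a_k. \tag{6.3}
$$
Define momenta for the field and for the reduced trajectory by
$$
\xi_j=\langle\dot\phi,\partial_j\Phi\rangle-\langle h,\partial_j\partial_k\Phi\rangle\dot A_k,\qquad\Xi_j=g_{jk}(A)\dot A_k,
$$
and measure the errors by
$$
\delta=|a-A|+\frac{|\xi-\Xi|}\varepsilon,\qquad\nu=\|h\|_{H^1}+\|\dot h\|_{L^2}.
$$
Both vanish at $t=0$. We work on the largest initial interval where $\delta,\nu\le\varepsilon$, and use $\lesssim$ for an inequality up to a constant.

On this interval, by (3.3), (4.2) and (4.3), the $a$-derivatives of $\Phi$ are bounded in $H^1$ and those of $V$ are $O(\varepsilon^2)$. The derivatives of $g$ are $O(\ell\varepsilon^2)$, as are the $L^2$ norms of $N(\Phi)$ and of $H\partial_j\Phi=\partial_jN(\Phi)$. In particular $|\ddot A|\lesssim\varepsilon^2$.

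By (6.3), $\xi_j=g_{jk}(a)\dot a_k-\langle h,\partial_j\partial_k\Phi\rangle(\dot a_k+\dot A_k)$. Solving for $\dot a$ gives
$$
|\dot a-\dot A|\lesssim\varepsilon(\delta+\nu). \tag{6.4}
$$

Next, the conserved energies of $\phi$ and of the reduced trajectory agree at $t=0$, so they always agree. With $E(a,\dot a)=\frac12g_{jk}\dot a_j\dot a_k+V(a)$, expansion in $h$ gives
$$
E(A,\dot A)=E(a,\dot a)+\dot a_j\langle\partial_j\Phi,\dot h\rangle+\langle N(\Phi),h\rangle+\tfrac12\|\dot h\|_{L^2}^2+\tfrac12\langle h,Hh\rangle+O(\nu^3).
$$
By (6.4), the two values of $E$ differ by $O(\varepsilon^2(\delta+\nu))$. By (6.3), the terms linear in $h$ and $\dot h$ are $O(\ell\varepsilon^2\nu)$. Then (6.2) implies
$$
\nu^2\lesssim\varepsilon^2\delta+\ell^2\varepsilon^4. \tag{6.5}
$$

Finally we differentiate $\xi_j$, using the field equation in the form
$$
\langle\ddot\phi,\partial_j\Phi\rangle=-\partial_jV(a)-\langle h,H\partial_j\Phi\rangle+O(\nu^2).
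$$
The result is
$$
\dot\xi_j=-\partial_jV(a)+\tfrac12\partial_jg_{kl}(a)\,\dot a_k\dot a_l+\langle\dot h,\partial_j\partial_k\Phi\rangle(\dot a_k-\dot A_k)+O(\ell\varepsilon^2\nu+\nu^2).
$$
The reduced equation of motion says that $\dot\Xi_j$ equals the first two terms, evaluated on $A$. Subtracting, and using (6.4) and (6.5),
$$
|\dot\xi-\dot\Xi|\lesssim\varepsilon^2\delta+\ell^2\varepsilon^4 .
$$
By (6.4) and (6.5), $\varepsilon|\dot a-\dot A|$ obeys the same bound. As $\varepsilon$ is non-decreasing, it follows that
$$
\delta(t)\le C_1\int_0^t\varepsilon\,(\delta+\ell^2\varepsilon^2)\,dt' .
$$
Since $\ell\varepsilon$ is also non-decreasing, Gronwall's inequality and (6.5) give
$$
\delta\le\ell^2\varepsilon^2e^{C_1\sigma},\qquad\nu\lesssim\ell\varepsilon^2e^{C_1\sigma/2}.
$$
If $C\ge C_1$, our assumption on $\sigma(T)$ implies $e^{C_1\sigma}\le\varepsilon^{-1/2}$. For small $\varepsilon_0$, both $\delta$ and $\nu$ then stay below $\frac12\varepsilon$, so the interval extends to $T$. The left hand side of (6.1) is $\lesssim\delta+\nu$, which completes the proof.

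## 7 Approach to the $\phi^6$ kink

In [3], $\phi^6$ kinks were found as fixed points of (1.4), but no sequence approaching one was constructed. Picard's iteration argument supplies such sequences. Let $\theta_k$ and $\tilde\theta_k$ both satisfy the recursion in (2.1), with possibly different starting functions. Since $\tanh$ is bounded by $1$ and has Lipschitz constant $1$, induction on $r\le n$ gives
$$
|\theta_n(x)-\tilde\theta_n(x)|\le\sum_{k=0}^{r-1}|p_{n-k}-\tilde p_{n-k}|\frac{|x|^k}{k!}+\frac{2|x|^r}{r!}. \tag{7.1}
$$

Take every $\tilde\theta_k$ to be the fixed point $\sinh\tilde\theta=e^{-x}\sinh p_*$, with $p_*<0$. Letting $n\to\infty$ and then $r\to\infty$, we find that
$$
\phi_n(x)\to-\Big(1+\frac{e^{2x}}{\sinh^2p_*}\Big)^{-1/2}
$$
*locally uniformly, if and only if $p_n\to p_*$.* If all $p_n$ equal $p_*$, the error is at most $2|x|^n/n!$.

Similarly, let $p_k$ be negative and periodic in $k$, with period $K$. The cyclic system $\tilde\theta_k'=-\tanh\tilde\theta_{k-1}$, with $k$ taken modulo $K$ and $\tilde\theta_k(0)=p_k$, has a unique global solution. For $x\le0$ all components stay negative, with slopes at least $\min_k\tanh|p_k|$. So every $\tanh\tilde\theta_k$ tends to $-1$ as $x\to-\infty$, as required in [3].

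*There is therefore a $K$-parameter family of $K$-cycles for every $K$.* By (7.1), each is approached by iterates of the vacuum, with error at most $2|x|^n/n!$.

## 8 Summary

For every $n$, the iterated kinks between the vacua form a smooth copy of $\mathbb R^n$, in which each choice of $n$ kink positions occurs exactly once. With the original coupling, the potential repels slow kinks. The coupling $2\Phi/(1+\Phi^2)$ is the only odd one that gives the true long-range force. With it, the potential lies below $n$ kink masses on the whole moduli space, and the reduced dynamics of slow, well separated kinks follows the field with the error (6.1).

Two limitations remain. The moduli spaces treated here are not metrically complete. For $n=2$, for example, the vacuum is at finite distance, and the negative bumps lie beyond it. Also, the estimate (6.1) stops before the kinks overlap, where their speeds are no longer small. It would be interesting to add shape modes to $\Phi_n$, as in [5], and to study multi-kink collisions in this way.

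## Appendix: Sums and products of kinks

Call the $j$th *edge* of the cube $[-1,1]^n$ the segment where $\tau_l=1$ for $l<j$ and $\tau_l=-1$ for $l>j$. *If a smooth function $G$ on the cube vanishes on these $n$ edges, then*
$$
G(\tau_1,\dots,\tau_n)\quad\text{is both}\quad\mathcal O(e^{-2d})\quad\text{and}\quad\mathcal O_1(\eta). \tag{A.1}
$$

The derivative $\partial_l$ acts as $-(1-\tau_l^2)\partial/\partial\tau_l$, which preserves this class of functions, and $\partial_x=-\sum\partial_l$. So it suffices to bound $G$ itself. Let
$$
\gamma_j=(1-\tau_j)(1+\tau_{j+1})=(\coth d_j-1)(\tau_j-\tau_{j+1}).
$$
This is $O(e^{-2d_j})$, and its integral is $O(d_je^{-2d_j})$.

On $[a_j,a_{j+1}]$ we have $1-\tau_l\le\gamma_l$ for $l<j$, and $1+\tau_l\le\gamma_{l-1}$ for $l>j+1$. Replacing these $\tau_l$ by $\pm1$ changes $G$ by $O(\sum\gamma_l)$. The remaining function of $\tau_j$ and $\tau_{j+1}$ vanishes when $\tau_j=1$ and when $\tau_{j+1}=-1$, so it is $O(\gamma_j)$. Outside $[a_1,a_n]$, the same replacement leads directly to an edge. This proves (A.1).

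On the $j$th edge, $S_a=P_a=s_j\tau_j$ and $\tilde S_a=s_jF(\tau_j)$. Also $N(S_a)=U'(S_a)-\sum s_lU'(\tau_l)$ vanishes there. So (3.1) follows from (A.1).

If $e_k$ are the elementary symmetric functions of the quantities $e^{2(x-a_l)}$, then
$$
w\equiv\frac{1+P_a}{1-P_a}=\frac{e_1+e_3+\cdots}{1+e_2+e_4+\cdots}.
$$
The numerator and denominator are positive sums of exponentials, so all derivatives of $\tanh^{-1}P_a=\frac12\log w$ are bounded. The same fraction, built from the quantities $e^{-2|x-a_l|}$, equals $(1-|P_a|)/(1+|P_a|)$. The product of any two of these is at most $e^{-2d}$, so
$$
\frac{1-|P_a|}{1+|P_a|}=\big(1+O(e^{-2d})\big)\sum_le^{-2|x-a_l|}. \tag{A.2}
$$

The identity (3.2) is essentially Foster's factorisation of a reactance [14]. The function $w$ is rational in $z=e^{2x}$, of degree at most $n$. At $z=iy$ it equals $i\tan\beta(y)$, where
$$
\beta(y)=\sum_l\tan^{-1}(ye^{-2a_l})
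$$
increases from $-\frac{n\pi}2$ to $\frac{n\pi}2$. Define $m_j$ by $\beta(e^{2m_j})=\frac{j\pi}2$, for $j=1,\dots,n-1$. Then $w$ has poles at $z=\pm ie^{2m_j}$ for odd $j$, and zeros there for even $j$. Together with $z=0$ and $z=\infty$, these account for $n$ zeros and $n$ poles. Hence
$$
w={\rm const}\cdot z\prod_{j=1}^{n-1}\big(z^2+e^{4m_j}\big)^{-s_j},
$$
and differentiating $\frac12\log w$ with respect to $x$ gives $-\tilde S_m$.

Finally, the equation for $m_j$ can be written as
$$
\sum_{l>j}\tan^{-1}e^{2(m_j-a_l)}=\sum_{l\le j}\tan^{-1}e^{-2(m_j-a_l)}.
$$
Put $m_j=c_j+\mu$ with $|\mu|\le1$, and multiply by $e^{d_j}$. The equation becomes $2\sinh2\mu=\mathcal O(e^{-2d})$, where the estimate includes $\mu$-derivatives. The implicit function theorem gives $\mu=\mathcal O(e^{-2d})$, which completes the proof of (3.2).
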